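\documentclass[12pt]{amsart}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{ext}{Extension Theorem}

\newcommand{\com}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\M}{{\overline M}}
\newcommand{\Y}{{\overline Y}}

\begin{document}
\title{Nontautological double cover classes on moduli spaces of nonsingular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}

\section{Introduction}

The {\em tautological cohomology}
$$RH^*(\M_{g,n})\subset H^*(\M_{g,n},\Q)$$
is spanned by the monomials in $\psi$ and $\kappa$ classes and by the
push-forwards of such monomials from the boundary strata. Its restriction to
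the moduli space of nonsingular curves is denoted by $RH^*(M_{g,n})$. We work
over $\com$ and regard all moduli spaces as stacks.

The first explicit algebraic cycles outside these rings were loci of double
covers. For $g\geq 2h\geq 2$, let
$$Y_{g,h,n}\subset M_{g,2n}$$
be the locus of curves having a degree 2 map to a curve of genus $h$ for which
the markings $i$ and $n+i$ are conjugate, $1\leq i\leq n$. The locus is defined
over $\Q$ and has codimension $g+h+n-2$. Let $\Y_{g,h,n}$ be its closure in
$\M_{g,2n}$. Graber and Pandharipande \cite{GP} proved that $[\Y_{2h,h,0}]$ is
nontautological for large odd $h$, and that $[Y_{2,1,10}]$ is nontautological
on the open space $M_{2,20}$. They raised the problem of finding such classes
on $M_g$.

On the compact spaces, many examples are now known. Van Zelm \cite{vZ} treated
$\Y_{g,1,n}$ for $g+n\geq 12$, and Lian \cite{Li} treated covers of higher
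degree and higher target genus. The open spaces are more difficult. Van Zelm
proved that $[Y_{g,1,n}]$ is nontautological for $g+n=12$. Arena, Canning,
Clader, Haburcak, Li, Mok, and Tamborini \cite{A} obtained infinitely many
cases with $h=1$ and $h=2$. These give nontautological classes on $M_g$ for all
$g\geq 16$, of codimension $g-1$ or $g$. Faro and Tamborini \cite{FT} extended
the construction to odd numbers of markings, and the $d$-elliptic loci, again
of codimension $g-1$, are studied in \cite{GGI}. A survey can be found in
\cite{La}.

Our main result applies to every target genus $h\geq 3$.

\begin{tm}\label{main}
Let $h\geq 3$ and $g\geq 2h$. If $g+n\geq 3h+270$, then
$$[Y_{g,h,n}]\notin RH^*(M_{g,2n}).$$
\end{tm}

In particular, these cycles are nontautological in the Chow ring. For $n=0$ and
large $g$, Theorem \ref{main} covers asymptotically two thirds of all possible
values of $h$.

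\begin{cor}\label{range}
$M_g$ carries an algebraic cycle, defined over $\Q$, with nontautological
cohomology class in every codimension $c$ satisfying
$$g+1\leq c\leq \frac{4g}{3}-92.$$
\end{cor}

We detect the classes by holomorphic forms of top degree, which we call
{\em canonical forms}.

\begin{pr}\label{criterion}
Let $h\geq 3$, $g\geq 2h$, and $k=g+n-2h+1$. If $\M_{h,k}$ has a nonzero
canonical form, then $[Y_{g,h,n}]\notin RH^*(M_{g,2n})$.
\end{pr}

The criterion refines the diagonal argument of \cite{GP}. It is due to
\cite[Theorem B]{A} when $n\geq 1$ or $g\geq 4h+2$. We need it without that
hypothesis, and give the modified proof in Section \ref{covers}.

The main problem is to construct the forms. Results on the Kodaira dimension of
$\M_{h,k}$, such as those of \cite{Lo}, provide pluricanonical forms, which do
not define cohomology classes.

\begin{tm}\label{forms}
For all $h\geq 3$ and $k\geq h+270$,
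$$H^{3h-3+k,\,0}(\M_{h,k})\neq 0.$$
\end{tm}

We prescribe the leading term of a form along the stratum of chains of $h$
elliptic curves. The leading term is a product of Jacobi forms, one for each
component, chosen among the theta blocks of Gritsenko, Skoruppa, and Zagier
\cite{GSZ}. The nodes are then smoothed one at a time by the Ohsawa--Takegoshi
extension theorem. The curvature required is supplied by Moriwaki's inequality
\cite{Mo} in the metric form of Hain and Reed \cite{HR}, \cite{Ha}. Because the
coefficients of the separating divisors in this inequality are large, a single
copy of the determinant of the Hodge bundle suffices for all but a bounded
number of the nodes. One copy costs $h$ markings.

On the compact space, the original cycle of \cite{GP} can be treated for both
parities of $h$ with an explicit bound. The following complement is a short
deduction from van Zelm's theorem.

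\begin{tm}\label{compact}
For all $h\geq 12$, we have $[\Y_{2h,h,0}]\notin RH^*(\M_{2h})$.
\end{tm}

The constant 270 has not been optimized. However, our construction always
requires $k\geq h$, so for $n=0$ it cannot reach $h>(g+1)/3$. Two questions of
\cite{GP} are therefore not settled here: whether $[Y_{2h,h,0}]$ is
nontautological on the open space $M_{2h}$, and whether $M_g$ has
nontautological classes of codimension less than $g-1$.

\section{Double covers and canonical forms}\label{covers}

We prove Proposition \ref{criterion}. Let $r=g-2h+1$, so $k=r+n$. Let
$$\iota:\M_{h,k}\times\M_{h,k}\to\M_{g,2n}$$
glue the first $r$ markings of the two curves in order. The remaining markings
are numbered $1,\ldots,n$ on the first curve and $n+1,\ldots,2n$ on the second.
The codimension of $\Y=\Y_{g,h,n}$ is
$$d=3h-3+k=\dim\M_{h,k}.$$
The points of $\Y$ are the stabilized source curves of admissible double covers
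\cite[Section 1]{GP}. Let $U\subset M_{h,k}$ be the open set where the
underlying unpointed curve has no nontrivial automorphism. Since $h\geq 3$, the
set $U$ is dense.

\begin{lm}\label{diag}
Over $U\times U$, the set $\iota^{-1}(\Y)$ equals the diagonal $\Delta$.
\end{lm}

\begin{proof}
Given $[C,p_1,\ldots,p_k]\in U$, attach a rational tail with two branch points
at each of $p_1,\ldots,p_r$. Two copies of $C$ joined by $r$ rational bridges
form an admissible double cover of the resulting curve. Hence
$\Delta\subset\iota^{-1}(\Y)$.

Conversely, let $C'\to T$ be an admissible cover whose source stabilizes to
$\iota(C_1,C_2)$, with $C_1,C_2\in U$. The covering involution acts
nontrivially on every component which it preserves, so it must exchange $C_1$
and $C_2$. Thus $T$ has a component of geometric genus $h$. As $T$ has
arithmetic genus $h$, that component is nonsingular, and the rest of $T$
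consists of rational trees, each attached at one point. It follows that every
node of $\iota(C_1,C_2)$ joins two conjugate points. The markings $i$ and $n+i$
are also conjugate. The involution therefore identifies $C_1$ and $C_2$ as
$k$-pointed curves.
\end{proof}

Let $\omega$ be a nonzero canonical form on $\M_{h,k}$, and let
$\Omega=\omega\otimes\overline\omega$ on $\M_{h,k}\times\M_{h,k}$. Define
$$\Lambda:H^{2d}(\M_{g,2n})\to\com,\qquad
\Lambda(\alpha)=\int\iota^*(\alpha)\cup\Omega.$$
The form $\Omega$ restricts to zero on every subvariety which fails to dominate
one of the two factors.

The class $\iota^*[\Y]$ is represented by a cycle of dimension $d$ supported on
$\iota^{-1}(\Y)$. By Lemma \ref{diag}, the cycle is a positive multiple of
$\Delta$ plus a cycle disjoint from $U\times U$. Hence $\Lambda([\Y])$ is a
positive multiple of $\int\omega\wedge\overline\omega$, and is not zero.

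If $\alpha$ is tautological, then $\iota^*(\alpha)$ is a sum of tensor products
of tautological classes \cite[Appendix A]{GP}. By Hodge type,
$\Lambda(\alpha)=0$.

Finally, the kernel of restriction to $M_{g,2n}$ is spanned by classes
$\xi_*(\beta)$, where $\xi$ is the gluing map of a boundary divisor
\cite[8.2.8]{De}. The fiber product of $\iota$ and $\xi$ and its excess bundles
are computed in \cite[Appendix A]{GP}. By the excess intersection formula,
$\iota^*\xi_*(\beta)$ is a sum of push-forwards from proper boundary strata of
$\M_{h,k}\times\M_{h,k}$ and of multiples of cotangent line classes. The form
$\Omega$ vanishes on these strata, and its product with a cotangent line class
is zero by Hodge type. So $\Lambda(\xi_*(\beta))=0$.

We conclude that $[\Y]$ is not the sum of a tautological class and a class
vanishing on $M_{g,2n}$. Proposition \ref{criterion} is proven. \qed

\section{The Hain--Reed metric}

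\subsection{Definition}
Let $\E$ be the Hodge bundle and let $\lambda=\det\E$. Over curves of compact
type, both carry the Hodge metric. The bundle $\E$ is Nakano semipositive
\cite{Gr}, and hence so are its tensor powers and $\lambda$. We write $c_1$ for
the Chern form of a metrized line bundle.

For $\gamma\geq 2$, consider the line bundle
$$\B_\gamma=\lambda^{8\gamma+4}\Big(-\gamma\Delta_0-
\sum_{1\leq j\leq\gamma/2}4j(\gamma-j)\Delta_j\Big)$$
on $\M_\gamma$. Let $\V=\wedge^3H_1/H_1$, a polarized variation of Hodge
structure of weight $-1$ on the moduli space $M_\gamma^{ct}$ of curves of
compact type. The Ceresa cycle defines a holomorphic section $\nu$ of the
family of complex tori $J(\V)=\V_{\mathbb R}/\V_\Z$. On any family of tori, a
flat alternating form on the lattices defines a 2-form on the total space. We
call such 2-forms {\em parallel}. Let $\Phi$ be the parallel form on $J(\V)$
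defined by the polarization.

We will use a metric on $\B_\gamma$ with three properties:
\begin{enumerate}
\item[(a)] It is smooth on $M_\gamma^{ct}$, and its Chern form is a constant
multiple of $\nu^*\Phi$.
\item[(b)] It extends continuously along every disk meeting $\Delta_0$
transversely at a curve with exactly one node.
\item[(c)] Its Chern form is semipositive.
\end{enumerate}
For $\gamma\geq 3$, the metric is constructed in \cite{HR}. See
\cite[Theorem 3 and Sections 4--7]{HR} for (a) and (b), and \cite{Ha} for the
curvature and its semipositivity. For $\gamma=2$, we have $\V=0$, and $\B_2$ is
trivial by Mumford's relation $10\lambda=\delta_0+2\delta_1$. We then take the
constant metric.

Define a smooth function $\rho_\gamma$ on $M_\gamma$ by
$$\|\cdot\|^2_{\B_\gamma}=e^{-4\rho_\gamma}\,\|\cdot\|^2_{\lambda^{8\gamma+4}}.$$
The following bounds are known in much greater generality, see \cite{BP}. We
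include the short argument.

\begin{lm}\label{bounded}
If $\sigma$ is a local frame of $\B_\gamma$ at any point of $\M_\gamma$, then
$-\log\|\sigma\|^2$ is locally bounded above. The function $\rho_\gamma$ is
bounded above on $M_\gamma$.
\end{lm}

\begin{proof}
By (c), the function $-\log\|\sigma\|^2$ is plurisubharmonic away from
$\Delta_0$. Near a point of $\Delta_0$ with one node, we may use (b) to apply
the maximum principle on a family of transverse disks. The function is
therefore locally bounded above there, and extends plurisubharmonically. The
remaining points form an analytic set of codimension 2, across which
plurisubharmonic functions extend. The first claim follows.

Let $q_x$ be local equations for the branches of the boundary at a point of
$\M_\gamma$. The Hodge norm of a local frame of $\lambda$ grows at most
polynomially in the quantities $-\log|q_x|$. By the first claim,
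$$4\rho_\gamma\leq C+\sum_x\log|q_x|^2+C\log\Big(1-\sum_x\log|q_x|\Big)$$
near the point. The right side is bounded above, and $\M_\gamma$ is compact.
\end{proof}

\subsection{Boundary values}\label{values}
Let $C$ be a stable curve of compact type and genus $\gamma$. If the node $x$
divides $C$ into parts of genera $j$ and $\gamma-j$, let $p_x=j(\gamma-j)$. Let
$q_x$ be a local equation for the corresponding branch of the boundary. By (a),
\begin{equation}\label{smooth}
R=e^{-\rho_\gamma}\prod_x|q_x|^{2p_x}
\end{equation}
is a smooth positive function near $[C]$.

Along the stratum of $C$, the differential $dq_x$ is a frame of the tensor
product $L_x$ of the two cotangent lines at $x$. We define a metric $H$ on
$N=\bigotimes_xL_x^{p_x}$ by giving the frame $\bigotimes_x dq_x^{p_x}$ the
squared norm $R$. Equivalently, the restriction of $\B_\gamma$ to the stratum
is isometric to $\lambda^{8\gamma+4}\otimes N^4$. By (c),
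\begin{equation}\label{curv}
c_1(N,H)\geq-(2\gamma+1)\,c_1(\lambda).
\end{equation}
On the open stratum $M_\gamma$, the bundle $N$ is trivial and
$H=e^{-\rho_\gamma}$.

\section{Chains of elliptic curves}

\subsection{Theta blocks}
Let $D\subset\M_{1,2}$ be the divisor where both markings lie on a rational
tail. Both cotangent lines on $\M_{1,2}$ are isomorphic to $\psi=\lambda(D)$,
and $\oh(\Delta_0)\cong\lambda^{12}$. The space $M_{1,2}^{ct}$ is the universal
elliptic curve with zero section $D$. Let $(\tau,z)$ be the usual coordinates,
and let $y={\rm Im}\,\tau$ and $v={\rm Im}\,z$. Let $\eta$ be Dedekind's
function, and let
$$\vartheta_d(\tau,z)=\sum_{j\in\Z}(-1)^j
e^{\pi i(j+\frac12)^2\tau+2\pi i(j+\frac12)dz}.$$

Sections of $\lambda^w\otimes\psi^b$ are functions of $(\tau,z)$ which
transform as Jacobi forms of weight $w$ and index $b/2$. The sections of
$\oh(\Delta_0)$ and $\oh(D)$ defining the two divisors are $\eta^{24}$ and
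$\vartheta_1/\eta^3$. More generally, $\vartheta_d/\eta^3$ is a section of
$\lambda^{-1}\otimes\psi^{d^2}$. Hence the {\em theta block} \cite{GSZ}
\begin{equation}\label{block}
\eta^A\,\vartheta_{d_1}\cdots\vartheta_{d_r},\qquad A+3r\equiv 0 \bmod 24,
\end{equation}
is a section of $\lambda^w\otimes\psi^b$ with $w=(A+r)/2$ and $b=\sum d_i^2$.

We use the invariant norms
$$\|\phi\|=|\phi|\,y^{w/2}e^{-\pi bv^2/y}.$$
The same formula defines $\|\eta\|$ and $\|\vartheta_d\|$, with $w=\frac12$ and
with $b=0$ and $b=d^2$ respectively. On $\lambda$, this is the Hodge metric. On
$\psi$, the Chern form is parallel, and the global frame of the trivial bundle
$\psi|_D$ has constant norm.

Let $\epsilon(t)$ be the distance from $t\in{\mathbb R}$ to $\frac12+\Z$. The
series expansions give, for $y\geq\sqrt3/2$,
\begin{equation}\label{growth}
\|\eta\|\asymp y^{1/4}e^{-\pi y/12},\qquad
\|\vartheta_d\|\leq C\,y^{1/4}e^{-\pi y\,\epsilon(dv/y)^2}.
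\end{equation}

On $\M_{1,1}$, we adopt the conventions $D=\emptyset$, $\psi=\lambda$ with the
Hodge metric, and $\vartheta_1=\eta^3$. Blocks (\ref{block}) with all $d_i=1$
then make sense there too. The canonical bundle $K$ is $\lambda^3$ on $M_{1,2}$
and $\lambda^2$ on $M_{1,1}$.

\subsection{The metric on a chain}
Fix $h\geq 3$. The space
$$\overline X=\M_{1,1}\times(\M_{1,2})^{h-2}\times\M_{1,1}$$
parameterizes chains of curves $E_1,\ldots,E_h$ of genus 1. For
$1\leq x\leq h-1$, the node $x$ joins $E_x$ to $E_{x+1}$. Let
$X\subset\overline X$ be the open set where all the $E_c$ are nonsingular. A
subscript $c$ denotes pull-back from the $c$th factor.

For an interval $I=[l+1,r]\subset[1,h]$ of integers, define
$$P_I(x)=\max\big((x-l)(r-x),\,0\big).$$
If $|I|=\gamma\geq 2$, the curves $E_c$ with $c\in I$ form a stable curve of
genus $\gamma$ over $X$. Section \ref{values} then gives a metric $H_I$ on
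$N_I=\bigotimes_xL_x^{P_I(x)}$. As a product of powers of the $\psi_c$, the
bundle $N_I$ also has the norm $\|\cdot\|$ defined above.

\begin{lm}\label{chain}
Up to a positive constant factor,
$$H_I=\|\cdot\|^2\ \prod_{c\in I}
\|\eta\|_c^{-6(\gamma+1)}\,\|\vartheta_1\|_c^{-2(\gamma-1)}.$$
\end{lm}

\begin{proof}
Let $f:\overline X\to\M_\gamma$ be obtained by gluing the $E_c$ for $c\in I$,
forgetting the remaining markings, and stabilizing. Over $D_c$, the curve $E_c$
acquires a node which cuts off an elliptic tail. The usual formulas for
pull-backs of boundary divisors yield
$$f^*\B_\gamma=\bigotimes_{c\in I}\lambda_c^{8\gamma+4}\otimes N_I^4
\Big(-\sum_{c\in I}\big(\gamma\Delta_{0,c}+4(\gamma-1)D_c\big)\Big),$$
extending the identification of Section \ref{values} over $X$. The subtracted
divisor is the zero divisor of the section
$$\zeta=\prod_{c\in I}\Big(\eta^{24\gamma}(\vartheta_1/\eta^3)^{4(\gamma-1)}\Big)_c
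=\prod_{c\in I}\Big(\eta^{12(\gamma+1)}\vartheta_1^{4(\gamma-1)}\Big)_c$$
of $\bigotimes_{c\in I}\lambda_c^{8\gamma+4}\otimes\psi_c^{4(\gamma-1)}$. For
$c\in I$,
$$P_I(c-1)+P_I(c)-(\gamma-1)=2(c-l-1)(r-c).$$
Division by $\zeta$ is therefore an isomorphism
\begin{equation}\label{iso}
f^*\B_\gamma\cong\bigotimes_{c\in I}\psi_c^{\,8(c-l-1)(r-c)}
\end{equation}
on $\overline X$. The factors $c=1$ and $c=h$ do not occur on the right. The
Lemma asserts that (\ref{iso}) is an isometry up to a constant.

The compact type locus $X^{ct}\subset\overline X$ is a family of abelian
varieties over $(M_{1,1})^h$. Along its zero section, every component of
genus 1 is a tail. The curve then has an automorphism acting by $-1$ on $H_1$,
and hence on $\V$. So $2\nu\circ f$ vanishes on the zero section. A holomorphic
map of complex tori preserving the origins is a homomorphism. Hence
$2\nu\circ f$ is induced by a map of the local systems of lattices, and
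$$f^*\nu^*\Phi=\tfrac14\,(2\nu\circ f)^*\Phi$$
is a parallel form on $X^{ct}$.

The Chern forms of the two sides of (\ref{iso}) are thus both parallel. They
have the same cohomology class on a fiber, so they are equal. Consequently,
$$\log\big(\|\cdot\|\,/\,\|\cdot\|_{\B_\gamma}\big)$$
is pluriharmonic on $X^{ct}$, and is constant on the compact fibers. On the
closure $(\M_{1,1})^h$ of the zero section, the right side of (\ref{iso}) has a
global frame of constant norm. By Lemma \ref{bounded}, our pluriharmonic
function is bounded above. The coarse space of $(M_{1,1})^h$ is $\com^h$, so
the function is constant.
\end{proof}

\subsection{Weighted splittings}
Choose an ordering $x_1,\ldots,x_{h-1}$ of the nodes. Cutting at
$x_1,\ldots,x_s$ partitions $[1,h]$ into a set $\Pi_s$ of $s+1$ intervals. Let
$I_s\in\Pi_{s-1}$ be the interval which is cut by $x_s$. A {\em weighted
splitting} is such an ordering together with a positive rational weight $a_s$
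for each $I_s$. We associate to it the numbers
$$m_x=\sum_sa_sP_{I_s}(x),\qquad b_c=m_{c-1}+m_c,$$
$$u_c=3\sum_{I_s\ni c}a_s(|I_s|+1),\qquad e_c=\sum_{I_s\ni c}a_s(|I_s|-1),$$
for $0\leq x\leq h$ and $1\leq c\leq h$. Note that $m_0=m_h=0$.

\begin{pr}\label{construct}
Let a weighted splitting be given for which all the $m_x$ are integers. For
each $c$, let $\mu_c$ be an integer, and let $\phi_c$ be a nonzero holomorphic
section of $K\otimes\lambda^{\mu_c}\otimes\psi^{b_c}$ on the $c$th factor of
$X$. Assume:
\begin{enumerate}
\item[(i)] $2\mu_c>u_c+e_c$ for all $c$,
\item[(ii)] $\|\phi_c\|\leq C\,\|\eta\|^{u_c}\|\vartheta_1\|^{e_c}$ for all $c$
and some constant $C$,
\item[(iii)] if $x_1=h/2$, the $\mu_c$ are not all equal.
\end{enumerate}
Then $\M_{h,k}$ has a nonzero canonical form for $k=\sum_c\mu_c$.
\end{pr}

We will use the following version of the theorem of Ohsawa and Takegoshi
\cite{OT}. It is a special case of \cite[Theorem 2.8]{Dem}. Recall that the
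$L^2$ norm of a top degree form with values in a hermitian bundle does not
involve a metric on the base.

\begin{ext}
Let $W$ be a nonsingular affine variety, $Z\subset W$ a nonsingular divisor,
and $E$ a holomorphic vector bundle on $W$ with a smooth metric $h_E$. Let
$\varphi$ be a smooth function on $W\setminus Z$, bounded above, such that
$\varphi-\log|q|^2$ is smooth for every local equation $q$ of $Z$. Give
$\oh(-Z)$ the metric $e^{-\varphi}$. Assume $h_Ee^{-\alpha\varphi}$ is Nakano
semipositive on $W\setminus Z$ for all $\alpha$ in an interval $[1,1+\delta]$
with $\delta>0$. Then every holomorphic $L^2$ section of
$$K_Z\otimes E(-Z)|_Z=(K_W\otimes E)|_Z$$
extends to a holomorphic section $\sigma$ of $K_W\otimes E$ satisfying
$$\int_W\frac{|\sigma|^2_{h_E}\,e^{-\varphi}}{1+\varphi^2}<\infty.$$
\end{ext}

\subsection{Proof of Proposition \ref{construct}}
For an interval $J=[l+1,r]$, let $M_J$ be the moduli space of nonsingular
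curves of genus $|J|$ with a left marking if $l>0$ and a right marking if
$r<h$. Let
$$X_s=\prod_{J\in\Pi_s}M_J,$$
so $X_0=M_h$ and $X_{h-1}=X$. We define two hermitian bundles on $X_s$.

First, let $k_J=\sum_{c\in J}\mu_c$ and $w_J=\min_{c\in J}\mu_c$, and let
$$F_s=\bigotimes_{J\in\Pi_s}\lambda_J^{w_J}\otimes
\E_J^{\otimes(k_J-w_J|J|)}$$
with the Hodge metric. When $J$ is cut into $J'$ and $J''$, the bundle $\E_J$
restricts to the orthogonal sum $\E_{J'}\oplus\E_{J''}$. We have
$w_{J'},w_{J''}\geq w_J$, and $\lambda_{J'}$ is a summand of
$\E_{J'}^{\otimes|J'|}$, and likewise for $J''$. Hence $F_s$ is a summand of
the restriction of $F_{s-1}$ to the boundary stratum $X_s$, with the induced
metric up to a constant.

Second, let
$$N_s=\bigotimes_{j\leq s}L_{x_j}^{m_{x_j}}.$$
For $i\leq s$, the components indexed by the intervals $J\subset I_i$ form a
curve of compact type and genus $|I_i|$ over $X_s$. Section \ref{values} gives
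a metric $H_{i,s}$ on $\bigotimes_{j\leq s}L_{x_j}^{P_{I_i}(x_j)}$. Since
$P_{I_i}(x_j)=0$ for $i>j$, the product
$$H_s=\prod_{i\leq s}H_{i,s}^{a_i}$$
is a metric on $N_s$. The pair $(N_0,H_0)$ is trivial.

We prove, by descending induction on $s$, that
\begin{equation}\label{claim}
K_{X_s}\otimes F_s\otimes N_s\ \text{ has a nonzero holomorphic $L^2$ section.}
\end{equation}

For $s=h-1$, take $\prod_c\phi_c$. By Lemma \ref{chain}, its squared $L^2$ norm
is a constant times
$$\prod_c\int\|\phi_c\|^2\,\|\eta\|^{-2u_c}\|\vartheta_1\|^{-2e_c}.$$
The integrals are taken with respect to the invariant measures
$y^{-3}|d\tau\wedge dz|^2$ on $M_{1,2}$ and $y^{-2}|d\tau|^2$ on $M_{1,1}$.
These have finite volume, so the integrals converge by (ii).

Now let $\sigma_s$ be a section as in (\ref{claim}), with $s\geq 1$. Enlarge
$X_{s-1}$ to
$$W=X_{s-1}\cup Z$$
by adding the open boundary divisor $Z$ on which exactly the node $x_s$
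appears. The gluing map $X_s\to Z$ is an isomorphism unless $s=1$ and
$x_1=h/2$, in which case it is an \'etale double cover. The conormal bundle of
$Z$ is $L_{x_s}$. The bundles $F_{s-1}$ and $N_{s-1}$ extend to $W$, and the
Hodge metric is smooth there.

Let $\rho$ be the pull-back of $\rho_{|I_s|}$ to $X_{s-1}$ through the factor
$M_{I_s}$. Let
$$m=m_{x_s},\qquad p=P_{I_s}(x_s),\qquad\varphi=\rho/p.$$
The function $\varphi$ is bounded above by Lemma \ref{bounded}. Let $q$ be a
local equation of $Z$. The smoothness of (\ref{smooth}) has two consequences.
The function $\varphi-\log|q|^2$ is smooth. Also,
$|q|^{2m}H_{s-1}e^{-a_s\rho}$ is a smooth metric on $N_{s-1}$ near $Z$. In other
words, $H_{s-1}e^{-a_s\rho}$ is a smooth metric on $N_{s-1}(-mZ)$. By
construction, the restriction of this metrized bundle to $X_s$ is $(N_s,H_s)$.

Define
$$E=F_{s-1}\otimes N_{s-1}\big(-(m-1)Z\big).$$
The product of the Hodge metric with $H_{s-1}e^{-a_s\rho+\varphi}$ is a smooth
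metric $h_E$ on $E$. The pull-back of $E(-Z)$ to $X_s$ is
$F_{s-1}\otimes N_s$ as a hermitian bundle. So $\sigma_s$ defines a nonzero
$L^2$ section $\sigma'$ of $K_Z\otimes E(-Z)|_Z$. In the case of the double
cover, we define $\sigma'$ by adding to $\sigma_s$ its image under the deck
transformation. The sum is not zero: by (iii), $F_0$ has at least one tensor
factor $\E$, and the two terms lie in different summands of that factor.

We check the curvature condition. For $\alpha\geq 1$, the metric
$h_Ee^{-\alpha\varphi}$ on $X_{s-1}$ is the product of the Hodge metric with
$$H_{s-1}\,e^{-(a_s+(\alpha-1)/p)\rho}.$$
By (\ref{curv}), the Chern form of the latter is at least
$-\sum_{J\in\Pi_{s-1}}t_J(\alpha)\,c_1(\lambda_J)$. Here $t_J(\alpha)$ is an
affine function of $\alpha$ and, for every $c\in J$,
$$t_J(1)=\sum_{i\leq s,\ I_i\supset J}a_i(2|I_i|+1)\leq\frac{u_c+e_c}{2}<\mu_c.$$
Hence $t_J(\alpha)<w_J$ for $\alpha$ near 1. The factors $\lambda_J^{w_J}$ of
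$F_{s-1}$ absorb the negative terms, and the other factors of $F_{s-1}$ are
Nakano semipositive. The condition holds.

The cover of $W$ defined by level 3 structures on the Jacobians of the factors
is finite, \'etale, and Galois. It is a nonsingular quasi-projective variety,
because automorphisms of the curves parameterized by $W$ act faithfully on
3-torsion. Apply the Extension Theorem to $\sigma'$ on a dense affine open
subset of the cover which meets every component of the preimage of $Z$. The
function $e^{-\varphi}/(1+\varphi^2)$ has a positive lower bound, so the
resulting section is $L^2$ for $h_E$. It therefore extends holomorphically to
the whole cover. Averaging over the Galois group gives a section
$\sigma_{s-1}$ of $K_W\otimes E$ which restricts to $\sigma'$, and so is not
zero. The estimate reads
$$\int_{X_{s-1}}|\sigma_{s-1}|^2\ \frac{e^{-a_sp\varphi}}{1+\varphi^2}<\infty,$$
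with the norm now taken in $F_{s-1}\otimes(N_{s-1},H_{s-1})$. As $a_s>0$ and
$\varphi$ is bounded above, the fraction has a positive lower bound. The
induction is complete.

For $s=0$, we obtain a nonzero $L^2$ section of
$$K_{M_h}\otimes F_0\subset K_{M_h}\otimes\E^{\otimes k}.$$
Such a section is a holomorphic form of top degree on the $k$-fold fiber
product of the universal curve over $M_h$. By Fubini's theorem, the form is
square integrable. Its restriction to $M_{h,k}$ therefore extends
holomorphically to $\M_{h,k}$. \qed

\section{Proof of Theorems \ref{main} and \ref{forms}}

\subsection{Cutting towards an end}
Suppose the interval $[1,p]$, with $p\geq 2$, has been produced by the first
cuts of a splitting. We allow $p=h$. Let
$$\ell(x)=\sum a_s(|I_s|-x),$$
where the sum is over the intervals $I_s$ which strictly contain $[1,p]$. We
continue by cutting $[1,p]$ at $p-1,p-2,\ldots,1$ in order.

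\begin{lm}\label{end}
Let $G(1),\ldots,G(p)$ be a strictly convex sequence of rational numbers with
$G(p)=\ell(p)$ and $G(p-1)>\ell(p-1)$. Then positive weights can be assigned to
$[1,p],\ldots,[1,2]$ so that $m_x=xG(x)$ for $1\leq x\leq p$. For
$2\leq c\leq p$, we then have
$$u_c=3(c+1)G(c-1)-3c\,G(c),\qquad e_c=(c-1)G(c-1)-(c-2)G(c),$$
and $(u_1,e_1)=(u_2,e_2)$.
\end{lm}

\begin{proof}
Give $[1,p]$ the weight $G(p-1)-\ell(p-1)$. For $2\leq c<p$, give $[1,c]$ the
weight $G(c-1)-2G(c)+G(c+1)$. Every $I_s$ which meets $[1,p]$ contains 1, so
$$\frac{m_x}{x}=\sum_{I_s\ni 1}a_s\max(|I_s|-x,0)$$
for $1\leq x\leq p$. The right side agrees with $G$ at $p$ and $p-1$ and has
the same second differences. Hence it equals $G$. The affine function
$\sum_{I_s\ni c}a_s(|I_s|-x)$ agrees with $G$ at $c-1$ and $c$. Its values at
$-1$ and $1$ are $u_c/3$ and $e_c$. Finally, 1 and 2 lie in the same intervals
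$I_s$.
\end{proof}

The Lemma applies symmetrically at the right end of the chain.

By (\ref{growth}), a theta block (\ref{block}) satisfies condition (ii) of
Proposition \ref{construct} whenever
\begin{equation}\label{easy}
A>u_c\quad\text{and}\quad\#\{i\,:\,d_i=1\}\geq e_c.
\end{equation}
Indeed, $\|\eta\|$ decays exponentially in $y$, while the $\|\vartheta_d\|$
grow at most polynomially. The value of $\mu_c$ for the block is $(A+r)/2-3$ if
$1<c<h$, and $(A+r)/2-2$ if $c=1$ or $c=h$.

\subsection{The case $h\geq 8$}
Define a sequence $G$ by
$$G(1)=4,\qquad G(2)=3,\qquad G(x)=7/x\ \text{ for }x\geq 3.$$
It is strictly convex: the second differences at 2 and 3 are $\frac13$ and
$\frac1{12}$. The numbers $xG(x)$ are $4,6,7,7,\ldots$.

If $h=2i$, cut first at $i$ with weight $7/i^2$. For each half, $p=i\geq 4$ and
$\ell(x)=7(2i-x)/i^2$. The hypotheses of Lemma \ref{end} hold for $G$.

If $h=2i+1$, cut first at the nodes $i$, $i+2$, and $i+1$, in that order, with
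weights
$$\frac{7}{i(i+1)},\qquad\frac{7}{(i-1)i(i+1)},\qquad 1-\frac{7}{i^2-1}.$$
Then $(m_i,m_{i+1},m_{i+2})=(7,8,7)$. For the two {\em central} components
$c=i+1,i+2$, we find
$$b_c=15,\qquad u_c=9+\frac{42}{i+1},\qquad e_c=1+\frac{14}{i+1},$$
where $i\geq 4$. For the left and right parts which remain, we have
respectively
$$p=i,\quad\ell(x)=\frac{7(2i+1-x)}{i(i+1)}\qquad\text{and}\qquad
p=i-1,\quad\ell(x)=\frac{7(2i-x)}{i^2-1}.$$
In both cases, $\ell(p)=7/p$ and $\ell(p-1)<7/(p-1)$. In the one case where
$p=3$, also $\ell(2)=\frac{14}{5}<G(2)$. So Lemma \ref{end} again applies with
$G$.

For either parity, we obtain a weighted splitting with all $m_x$ integral.
Number the components of the left and right parts starting from their respective
ends of the chain. By Lemma \ref{end},
$$u_c=\frac{42}{c-1},\qquad e_c=\frac{14}{c}\qquad\text{for }c\geq 4.$$
The table lists upper bounds for $u_c$ and $e_c$ together with our choice of
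$\phi_c$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l|c}
c & b_c & u_c\leq & e_c\leq & \phi_c & \mu_c\\ \hline
1 & 4 & 18 & 4 & \eta^{36}\vartheta_1^4=\eta^{48} & 18\\
2 & 10 & 18 & 4 & \eta^{27}\vartheta_1^6\vartheta_2 & 14\\
3 & 13 & 15 & 11/3 & \eta^{18}\vartheta_1^9\vartheta_2 & 11\\
4,\ldots,7 & 14 & 14 & 7/2 & \eta^{15}\vartheta_1^{10}\vartheta_2 & 10\\
8,9,10 & 14 & 6 & 7/4 & \eta^{9}\vartheta_1^2\vartheta_2^3 & 4\\
11,\ldots,28 & 14 & 21/5 & 14/11 & \eta^{6}\vartheta_1^5\vartheta_3 & 3\\
\geq 29 & 14 & 3/2 & 14/29 & \vartheta_1^6\vartheta_2^2 & 1\\
\text{central} & 15 & 87/5 & 19/5 & \eta^{21}\vartheta_1^7\vartheta_2^2 & 12
\end{array}
$$
Conditions (i) and (iii) of Proposition \ref{construct} can be read from the
table. Condition (ii) follows from (\ref{easy}) except in the row $c\geq 29$.
There, let $\epsilon=\epsilon(v/y)$, so $\epsilon(2v/y)=|\frac12-2\epsilon|$.
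By (\ref{growth}),
$$\|\vartheta_1\|^{6-e_c}\,\|\vartheta_2\|^2\,\|\eta\|^{-u_c}
\leq C\,y^2e^{-\pi yQ},$$
where
$$Q=(6-e_c)\epsilon^2+2\Big(\frac12-2\epsilon\Big)^2-\frac{u_c}{12}
\geq\frac{27}{2}\epsilon^2-4\epsilon+\frac38\geq\frac{17}{216}.$$
So (ii) holds in this row as well.

The sum of $\mu_c-1$ over the left part, or over the right part, is at most
$$17+13+10+4\cdot 9+3\cdot 3+18\cdot 2=121.$$
The central components contribute at most 22. Therefore
\begin{equation}\label{total}
\sum_c\mu_c\leq h+264.
\end{equation}

\subsection{The case $3\leq h\leq 7$}
Let $t=4,2,2,1,1$ for $h=3,4,5,6,7$ respectively, so $t(h-2)\geq 4$ and
$th\leq 12$. Apply Lemma \ref{end} with $p=h$, $\ell=0$, and $G(x)=t(h/x-1)$.
Then $m_x=t(h-x)$ and $x_1=h-1\neq h/2$. For $c\geq 2$,
$$u_c=t\Big(\frac{6h}{c-1}-3\Big),\qquad e_c=t\Big(\frac{2h}{c}-1\Big),
\qquad b_c=t(2h-2c+1).$$
We have $b_c\geq e_c$ for all $c$, including $c=1$, and $b_2-e_2=t(h-2)\geq 4$.

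Take $\phi_c=\eta^{A_c}\vartheta_1^{b_c}$, where $A_c$ is the integer
satisfying
$$u_c+6<A_c\leq u_c+30,\qquad A_c+3b_c\equiv 0\bmod 24.$$
Then (\ref{easy}) holds, and
$$\frac{u_c+e_c}{2}<\mu_c\leq\frac{u_c+b_c}{2}+13.$$
All the conditions of Proposition \ref{construct} are satisfied. Moreover,
$$\sum_c\mu_c\leq 3th\Big(1+\sum_{j=1}^{h-1}\frac1j\Big)+\frac{th(h-1)}{2}+13h
\leq 125+36+91,$$
so (\ref{total}) holds here too.

\subsection{Increasing the number of markings}
Two modifications of the forms $\phi_c$ are available.

We may multiply $\phi_1$ by the Eisenstein series of any even weight $w\geq 4$.
Its norm grows polynomially, and $\phi_1$ satisfies (\ref{easy}), so (ii) is
preserved. The value of $\mu_1$ increases by $w$.

We may also replace a factor $\vartheta_1^4$ by $\eta^9\vartheta_2$, in
$\phi_3$ if $h\geq 8$ and in $\phi_2$ if $h\leq 7$. The result is a theta block
with the same $b_c$ which still satisfies (\ref{easy}). The value of $\mu_c$
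increases by 3.

Conditions (i) and (iii) are unaffected. Together, the modifications increase
$\sum_c\mu_c$ by any desired integer which is at least 6. Theorem \ref{forms}
now follows from (\ref{total}) and Proposition \ref{construct}.

Under the hypotheses of Theorem \ref{main}, the number $k=g+n-2h+1$ is greater
than $h+270$. So Theorem \ref{main} follows from Theorem \ref{forms} and
Proposition \ref{criterion}. Corollary \ref{range} is the case $n=0$ and
$h=c-g+2$. \qed

\section{Proof of Theorem \ref{compact}}

Let $\Y=\Y_{2h,h,0}$. As in \cite[Section 2]{GP}, we pull back by
$$\iota:\M_{h,1}\times\M_{h,1}\to\M_{2h}.$$
The image of $\iota$ is a divisor containing no component of $\Y$. Hence
$\iota^{-1}(\Y)$ has pure dimension $3h-2$, and $\iota^*[\Y]$ is a positive
combination of its components. One component is the diagonal $\Delta$.

Let $V$ be another component. Admissible covers whose targets have at least two
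nodes depend on at most $3h-3$ parameters. A general point of $V$ therefore
comes from a cover whose target has one node, and the nodes of the source form
a single orbit of the involution. A stable curve of genus $2h$ has at most one
node dividing it into halves of genus $h$. Since $V\neq\Delta$, the involution
preserves each half. It then fixes a node of the source, which must be the only
node.

Both halves are thus nonsingular curves with an involution fixing the node.
Together they have two further fixed points. The number of fixed points on each
half is even, so each has exactly two, and the quotients have genus $h/2$. Such
pointed curves depend on $(3h-2)/2$ parameters. By dimension, $V$ is a product
of two subvarieties of $\M_{h,1}$ of dimension $(3h-2)/2$, and
$$[V]\in H^{3h-2}(\M_{h,1})\otimes H^{3h-2}(\M_{h,1}).$$

The K\"unneth component of $\iota^*[\Y]$ in $H^{2h-2}\otimes H^{4h-2}$ is
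therefore a positive multiple of that of $[\Delta]$, which is the nondegenerate
tensor defined by Poincar\'e duality. If $[\Y]$ were tautological, then all of
$H^{2h-2}(\M_{h,1})$ would be tautological by \cite[Proposition 1]{GP}. Let
$\pi:\M_{h,1}\to\M_h$ forget the marking. The identity
$$\pi_*(\psi_1\cup\pi^*\alpha)=(2h-2)\,\alpha$$
would show that $H^{2h-2}(\M_h)$ is tautological. For $h\geq 12$, however, this
group contains the nontautological bielliptic class $[\Y_{h,1,0}]$ of
\cite{vZ}. \qed

\end{document}
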